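\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}\def\E{{\mathbb E}}\def\P{{\mathbb P}}\def\bH{{\mathbb H}}
\def\sF{{\mathcal F}}\def\sT{{\mathcal T}}\def\1{{\bf 1}}\def\eps{\varepsilon}

\begin{document}

\title{\Large\bf Global uniform boundary Harnack principle with explicit decay rate: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the boundary behavior of isotropic L\'evy processes without scaling conditions. We first prove sharp two-sided estimates of mean exit times, with constants that do not depend on the process. They hold in open sets satisfying a Dini condition measured in the intrinsic scale of the process. For balls, this proves a conjecture of Bogdan, Grzywny and Ryznar. We then show that a unimodal process satisfies the global uniform boundary Harnack principle with explicit decay rate in such sets if and only if its L\'evy density satisfies two explicit conditions. The same is done for the principle restricted to small scales. Finally, we show that for a large class of processes the Dini condition cannot be weakened.
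\end{abstract}

\section{Introduction}

Two questions recur in the boundary potential theory of L\'evy processes. The first is whether all non-negative harmonic functions vanishing on a piece of the boundary decay at the same rate. The second is what that rate is. The answers usually require scaling conditions on the process and smoothness of the open set. This paper is about which of these assumptions are needed.

Let $X$ be an isotropic L\'evy process in $\R^d$, $d\ge1$, with characteristic exponent
$$
\psi(\xi)=\sigma^2|\xi|^2+\int_{\R^d}(1-\cos \xi\cdot z)\,\nu(dz).
$$
We always assume that $\psi$ is unbounded, that is, $X$ is not compound Poisson. We call $X$ \emph{unimodal} if $\nu(dz)=j(|z|)\,dz$ with $j$ non-increasing. Put
$$
K(r):=\frac1{r^2}\Big(\sigma^2d+\int_{|z|<r}|z|^2\nu(dz)\Big),\qquad L(r):=\nu(|z|\ge r),
$$
and $h:=K+L$, $\Phi:=1/h$, $W:=\Phi^{1/2}$. A subordinate Brownian motion with $\psi(\xi)=\phi(|\xi|^2)$ is unimodal, and $h(r)\asymp\phi(r^{-2})$.

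Let $D$ be open, $Q\in\partial D$ and $r>0$. We say that \emph{BHP$(D,Q,r)$ holds with constant $C$} if
\begin{equation}\label{e:bhp}
\frac{u(x)}{W(\delta_D(x))}\le C\,\frac{u(y)}{W(\delta_D(y))},\qquad x,y\in D\cap B(Q,r/2),
\end{equation}
for every non-negative function $u$ on $\R^d$ that is harmonic in $D\cap B(Q,r)$ and vanishes continuously on $D^c\cap B(Q,r)$.

Kim, Song and Vondra\v cek \cite[Theorem 4.7]{KSV} considered complete Bernstein functions $\phi$ whose scaling indices at zero and at infinity lie in $(0,1)$, and sets $D$ satisfying the interior and exterior ball conditions with radius $R$. They proved \eqref{e:bhp} for all $r\le R$ with $C=C(\phi)$. For small $r/R$ they also proved the upper bound in
\begin{equation}\label{e:exit}
\E_x\tau_{D\cap B(Q,r)}\asymp W(r)W(\delta_D(x)),\qquad x\in D\cap B(Q,r/2).
\end{equation}

Both statements have since been extended. Bogdan, Grzywny and Ryznar \cite{BGR} obtained two-sided exit time estimates and explicit decay rates in $C^{1,1}$ sets for unimodal processes, under a Harnack-type condition on the derivative of a renewal function. For the ball, their constant depends only on $d$ when $X$ is a special subordinate Brownian motion. They conjectured that this is so for every isotropic process; see the discussion after \cite[(1.5)]{BGR}. Grzywny and Kwa\'snicki \cite{GK} proved the scale-invariant boundary Harnack principle in arbitrary open sets when $\sigma=0$ and $j(s)/j(r)\le c(r/s)^{d+\alpha}$ for $s<r$, with $\alpha<2$. Subordinate Brownian motions with a Gaussian part were treated at small scales in \cite{CKSV,KSV2,CW}, and \cite{CW} also gives a criterion in terms of Green functions. Some assumption is necessary, since even the interior Harnack inequality can fail \cite{GK,MM}. Partial results towards characterizing that inequality are in \cite{Ma}.

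Sets rougher than $C^{1,1}$ have been treated under scaling conditions; see for instance \cite{GKK}. Recently Grube and Ros-Oton \cite{GR} found the decay rate for symmetric, possibly anisotropic, processes with $\psi(\xi)\asymp|\xi|^{2s}$, in $C^{1,\omega}$ domains with $\int_0^1\omega(t)^s t^{-1}dt<\infty$. For optimal assumptions on the domain when the kernel is comparable to a stable one, see the references in \cite{GR}.

Fix $R_0\in(0,\infty]$. The case $R_0=\infty$ is the global one. For unimodal $X$ we consider the following conditions, with a constant $M\ge1$.

\medskip\noindent
{\bf (J1):} $j(r)\le M\,j(r+(r\wedge R_0))$ for all $r>0$.

\medskip\noindent
{\bf (J2):} $h(r)\le M\,r^dj(r)$ for those $r<R_0$ at which $K(r)=L(r)$.

\medskip
Section 2 contains preliminary estimates. In Section 3 we prove \eqref{e:exit} for \emph{every} isotropic process, with constants independent of the process (Theorem \ref{t:exit}). This proves the conjecture of \cite{BGR} (Corollary \ref{c:ball}). The ball conditions are replaced by flatness of $\partial D$ with a modulus $\omega$ such that
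\begin{equation}\label{e:dini}
\int_0^R\omega(t)\,\frac{dW(t)}{W(t)}<\infty .
\end{equation}
The classical Dini condition implies \eqref{e:dini}, and \eqref{e:dini} can be much weaker. In one case, that of non-unimodal processes in the plane, we need \eqref{e:dini} for $\sqrt\omega$ instead of $\omega$.

Section 4 derives the Harnack inequality from {\bf (J1)} and {\bf (J2)}. Section 5 contains the main result, Theorem \ref{t:main}. For a unimodal process, \eqref{e:bhp} holds uniformly at all scales below $R_0$ in the above sets \emph{if and only if} {\bf (J1)} and {\bf (J2)} hold. These conditions are necessary already for the half-space. In Section 6 we show that \eqref{e:dini} is sharp when $K(r)\le cr^dj(r)$, which covers the processes of \cite{KSV} and \cite{GK}.

The use of the renewal function $V$ as a harmonic function in the half-space is due to Kim, Song and Vondra\v cek. Approximating the boundary by a different half-space at each scale is a classical idea of Ladyzhenskaya and Ural'tseva, adapted to non-local operators in \cite{GR}. Our contribution to the method is to change the half-space at the random times of a walk on growing spheres. By isotropy, the cost of each change is a spherical average of increments of $V$. Such averages can be bounded with no assumption on $V'$, and no barrier has to be constructed.

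Here are some examples, with $\alpha\in(0,2)$.
\begin{description}
\item{(1)} The processes of \cite{KSV} satisfy $j(r)\asymp r^{-d}h(r)$ by \cite[Theorem 3.4]{KSV}. So both conditions hold with $R_0=\infty$.
\item{(2)} For $\psi(\xi)=|\xi|^2+b|\xi|^\alpha$, both hold with $R_0=\infty$ and $M$ independent of $b\ge0$.
\item{(3)} For $\psi(\xi)=\log(1+|\xi|^\alpha)$ we have $j(r)\asymp r^{-d}(1+r)^{-\alpha}$, and both hold with $R_0=\infty$. Here \eqref{e:dini} allows $\omega(t)=(\log\log(1/t))^{-2}$ near zero.
\item{(4)} Relativistic stable processes, left aside in \cite{KSV}, satisfy both conditions for finite $R_0$. They violate {\bf (J1)} for $R_0=\infty$, so the global form of \eqref{e:bhp} is false for them.
\item{(5)} Let $\sigma=0$, $a_n=2^{-n^2}$ and $j(r)=\sum_{n\ge1}a_n^{-d-1}(1+r/a_n)^{-d-3}$. Then {\bf (J1)} holds and {\bf (J2)} fails. Indeed, for $r\asymp\sqrt{a_na_{n+1}}$ we have $K(r)\asymp a_{n+1}r^{-2}$, $L(r)\asymp a_n^{-1}$ and $r^dj(r)=o(a_n^{-1})$.
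\end{description}

We write $\tau_U$ for the first exit time from $U$, $\delta_D(x)={\rm dist}(x,D^c)$, $\bH=\{x:x_d>0\}$, and $X^d$ for the last coordinate of $X$. A Borel function $u:\R^d\to[0,\infty)$ is \emph{regular harmonic} in an open set $U$ if $u(x)=\E_xu(X_{\tau_U})$ for $x\in U$. It is \emph{harmonic} in $U$ if it is regular harmonic in each open set with compact closure in $U$. The letter $c$ denotes positive constants that may change at each occurrence. Their dependence is specified in each section. We write $f\asymp g$ if $c^{-1}g\le f\le cg$.

\section{Pruitt's functions and the renewal function}

In this section constants depend only on $d$. It follows from the definitions that $r^2K(r)$ is non-decreasing, that $W$ is a continuous increasing bijection of $(0,\infty)$, and that
\begin{equation}\label{e:W}
W(\lambda r)\le\lambda W(r)\quad(\lambda\ge1),\qquad \log\frac{W(t)}{W(s)}=\int_s^t\frac{K(r)}{h(r)}\frac{dr}r .
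\end{equation}
We use the first relation without further mention. Pruitt's estimate \cite{Pr}, applied to $X$ and to $X^d$, gives
\begin{equation}\label{e:pruitt}
\E_x\tau_{B(x,r)}\ge c^{-1}\Phi(r),\qquad \E_x\tau_U\le c\,\Phi(r)\ \text{ if $U$ lies in a slab of width $2r$}.
\end{equation}
By \cite[Lemma 2.1]{BGR} and the remark following it, for bounded open $U$ and $x\in U\cap B(z,r/2)$,
\begin{equation}\label{e:far}
\P_x(|X_{\tau_U}-z|\ge r)\le c\,h(r)\,\E_x\tau_U,\qquad \P_0(|X_t|\ge r)\le c\,t\,h(r).
\end{equation}
If $X$ is unimodal and $g\ge0$ vanishes on $\overline U$, the L\'evy system formula gives
\begin{equation}\label{e:levy}
\E_xg(X_{\tau_U})=\E_x\int_0^{\tau_U}\!\!\int g(z)j(|z-X_t|)\,dz\,dt .
\end{equation}

\begin{lemma}\label{l:short}
For all $r>0$, $\ \P_0(|X_{\tau_{B(0,r)}}|<2r)\le c\,K(4r)/h(4r)$.
\end{lemma}
\begin{proof}
Fix $\varphi\in C_c^\infty(B(0,3))$ with $0\le\varphi\le1$, $\varphi(0)=0$ and $\varphi=1$ on $\{1\le|y|\le2\}$. Apply the generator of $X$ to $\varphi(\cdot/r)$ at a point of $B(0,r)$. Jumps of size at least $4r$ contribute a non-positive amount. By symmetry and Taylor's formula the rest is at most $cK(4r)$. Dynkin's formula and \eqref{e:pruitt} finish the proof.
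\end{proof}

Let $V$ be the renewal function of the ladder height process of $X^d$, normalized as in \cite{BGR}. It is continuous, non-decreasing and zero on $(-\infty,0]$. By \cite[Proposition 2.4]{BGR}, $V\asymp W$ on $(0,\infty)$. Moreover, $V$ is invariant for $X^d$ killed on leaving $(0,\infty)$; see \cite[Theorem 2]{Si} and \cite[Lemma 1]{CD}.

Let $n$ be a unit vector, let $a<x\cdot n<b$, and let $T$ be a finite stopping time such that $a<X_t\cdot n<b$ for $t<T$. Then
\begin{equation}\label{e:os}
\E_xV(X_T\cdot n-a)=V(x\cdot n-a).
\end{equation}
Indeed, $V(X_{t\wedge T}\cdot n-a)$ is a martingale. It is dominated by $V(b-a)+V(X_T\cdot n-a)$, which is integrable by Fatou's lemma.

Put $\gamma:=1/2$ if $d=2$ and $X$ is not unimodal, and $\gamma:=1$ otherwise. Let $\Theta$ be the last coordinate of a uniform point on the unit sphere. For $d\ge2$ its density is $c(1-t^2)^{(d-3)/2}$. In every dimension, its law has a bounded density on $[-7/8,7/8]$.

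\begin{lemma}\label{l:sphere}
(a) If $d\ge2$, $\rho>0$, $|b|\le\rho/2$ and $0\le a\le3\rho$, then
$$
\E\big[V(b+\rho\Theta+a)-V(b+\rho\Theta-a)\big]\le c\,(a/\rho)^\gamma\,W(\rho).
$$
(b) If $X$ is unimodal, then $V(v+a)-V(v-a)\le c\,aW(v)/v$ for $0<a\le v/4$.
\end{lemma}
\begin{proof}
For $|b|\le2\rho$, the expectation in (a) equals
\begin{equation}\label{e:fub}
\int_0^{6\rho}\P(|b+\rho\Theta-v|\le a)\,dV(v).
\end{equation}
The integrand is at most $ca/\rho$ if $d\ge3$, and at most $c(a/\rho)^{1/2}$ if $d=2$. This proves (a), even for $|b|\le2\rho$, except when $d=2$ and $X$ is unimodal.

Next we prove (b). The L\'evy density of $X^d$ is even and non-increasing on $(0,\infty)$. So its L\'evy measure is a mixture of uniform laws on intervals $[-\rho,\rho]$. Each of these is the projection of the uniform law on the sphere of radius $\rho$ in $\R^3$. Hence $X^d$ has the law of a coordinate of an isotropic L\'evy process in $\R^3$, which has the same function $V$. Start that process at height $v$ and stop it when its displacement $\rho$ is first at least $v/2$. Given $\rho$, the direction of the displacement is uniform. By \eqref{e:os} and the three-dimensional case of (a) with $b=v\le2\rho$,
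$$
V(v+a)-V(v-a)\le c\,a\,\E[W(\rho)/\rho]\le c\,aW(v)/v .
$$

Finally, let $d=2$ and let $X$ be unimodal. We may assume $a\le\rho/8$. For $v\le\rho/4$ the event in \eqref{e:fub} forces $|\Theta|\le7/8$, so its probability is at most $ca/\rho$. For $v>\rho/4$, (b) gives $dV(v)\le c\rho^{-1}W(\rho)\,dv$, and the integral of the probability with respect to $dv$ is at most $2a$.
\end{proof}

Part (b) is in the spirit of the gradient estimates of \cite{KR}.

\section{Exit time estimates for isotropic L\'evy processes}

A \emph{modulus} is a non-decreasing function $\ell:(0,\infty)\to[0,1/2]$ with $\ell(0+)=0$. Given $\ell$ and $R>0$, we write
$$
\omega(t):=\ell\big(W(t)/W(R)\big),\qquad t>0 .
$$

\begin{defn}\label{d:type}
An open set $D$ is of type $(R,\ell)$ if there are unit vectors $n_Q$, $Q\in\partial D$, such that
\begin{itemize}
\item[(i)] for $0<|y|<R$, we have $Q+y\in D$ if $y\cdot n_Q>|y|\omega(|y|)$, and $Q+y\notin D$ if $y\cdot n_Q<-|y|\omega(|y|)$;
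\item[(ii)] $n_P\cdot n_Q\ge1/2$ whenever $P,Q\in\partial D$ and $|P-Q|<R$.
\end{itemize}
\end{defn}

In this section we assume that
\begin{equation}\label{e:ldini}
\int_0^1\ell(s)^\gamma\,\frac{ds}s<\infty .
\end{equation}
For $\gamma=1$ this is \eqref{e:dini}. Since $\omega(t)\ge\ell(t/R)$ for $t\le R$, a uniformly $C^{1,\rm Dini}$ open set is of type $(R,\ell)$ for some $R$ and some Dini modulus $\ell$ that do not depend on $X$.

A set satisfying the interior and exterior ball conditions with radius $R$ is of type $(R,\ell)$ with $\ell(s)=(s\wedge1)/2$. Here (i) is clear. Disjointness of interior and exterior balls gives $|P-Q\pm R(n_P+n_Q)|\ge2R$. Adding the squares yields $|n_P-n_Q|\le|P-Q|/R$, which implies (ii).

If $x\in D$ and $P$ is a nearest boundary point, then $x=P+\delta_D(x)n_P$. This follows from (i), since $B(x,\delta_D(x))\subset D$ and $\omega(0+)=0$. For $d=1$ the definition does not depend on $\ell$, and we take $\ell=0$.

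\begin{prop}\label{p:core}
There is $\eta=\eta(d,\ell)\in(0,1/4]$ with the following property. Let $D$ be of type $(R,\ell)$, $P\in\partial D$ and $x=P+\delta n_P$, $\delta>0$. If $40W(\delta)\le W(s)\le\eta W(R)$, then
$$
\E_x\tau_{D\cap B(P,s)}\asymp W(\delta)W(s),
$$
with constants depending only on $d$.
\end{prop}
\begin{proof}
In this proof $c$ depends only on $d$. Assume $P=0$ and $n_P=e_d$. Put $U=D\cap B(0,s)$ and $\tau=\tau_U$.

\emph{Step 1: a walk on growing spheres.} Let $T_0=0$, $\rho_0=\delta$, $Y_k=X_{T_k}$ and
$$
T_{k+1}=\inf\{t>T_k:|X_t-Y_k|\ge3\rho_k\},\qquad \rho_{k+1}=|Y_{k+1}-Y_k| .
$$
The walk is not stopped at $\tau$. Since $\rho_{k+1}\ge3\rho_k$,
\begin{equation}\label{e:walk}
\tfrac12\rho_k\le|Y_k|\le\tfrac32\rho_k\le\tfrac12\rho_{k+1},\qquad |X_t|<5\rho_k\ \text{ for }t<T_{k+1}.
\end{equation}
Given $\sF_{T_k}$ and $\rho_{k+1}$, the point $Y_{k+1}$ is uniform on the sphere $\partial B(Y_k,\rho_{k+1})$. Put
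$$
\xi_k=W(\rho_k),\qquad b_i=2^iW(\delta),\qquad N_i=\min\{k:\xi_k\ge b_i\},\qquad p_i=\P_x(T_{N_i}<\tau).
$$
Each $N_i$ is a bounded stopping time of $(\sF_{T_k})_{k\ge0}$, because $\rho_k\ge3^k\delta$. Let $m\ge3$ be the largest integer with $5b_m\le W(s)$, so that $b_m\asymp W(s)$. Set
$$
A=\max_{0\le i\le m}2^ip_i<\infty .
$$

\emph{Step 2: counting the steps.} Before time $T_{N_{i+1}}$ the process stays in $B(0,5W^{-1}(b_{i+1}))$. By \eqref{e:pruitt} and the strong Markov property,
\begin{equation}\label{e:block}
\E_x[T_{N_{i+1}}-T_{N_i};\,T_{N_i}<\tau]\le cb_i^2p_i .
\end{equation}
Likewise $\E_x[\tau-T_{N_m};T_{N_m}<\tau]\le cb_m^2p_m$. Summing, we get
\begin{equation}\label{e:tauA}
\E_x\tau\le cAb_0b_m .
\end{equation}
On $\{N_i\le k<N_{i+1}\}$, the conditional mean of $T_{k+1}-T_k$ given $\sF_{T_k}$ is at least $c^{-1}b_i^2$. So \eqref{e:block} implies
$$
\sum_k\P_x(N_i\le k<N_{i+1},\,T_k<\tau)\le cp_i\le cA2^{-i},\qquad i<m.
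$$
On the same event, \eqref{e:pruitt} and \eqref{e:far} give $\P_x(\xi_{k+1}\ge b_{i+l}\mid\sF_{T_k})\le c4^{-l}$ for $l\ge0$. Hence, for every non-decreasing $g\ge0$ and $1\le n\le m$,
\begin{equation}\label{e:sum}
\E_x\sum_{k<N_n}g(\xi_{k+1})\1_{\{T_k<\tau\}}\le cA\sum_{i=0}^{n-1}\sum_{l\ge0}2^{-i}4^{-l}g(b_{i+l+1}).
\end{equation}
We apply this to $g(\xi)=\1_{\{\xi\ge b_n\}}$, and to $g(\xi)=\xi\1_{\{\xi\ge2^qb_m\}}$ with an integer $q\ge0$. The results are
\begin{align}
\P_x(T_{N_n-1}<\tau)&\le cA2^{-n},\label{e:last}\\
\E_x[\xi_{N_m};\ \xi_{N_m}\ge2^qb_m,\ T_{N_m-1}<\tau]&\le cA2^{-q}b_0 .\label{e:over}
\end{align}

\emph{Step 3: moving the half-space.} Put
$$
a_k=5\rho_k\,\omega(5\rho_k),\qquad \Delta_k=V(Y_k^d+a_k)-V(Y_k^d-a_k).
$$
The sequence $a_k$ is non-decreasing and $a_k\le3\rho_k$. By \eqref{e:walk} and Lemma \ref{l:sphere}(a),
$$
\E_x[\Delta_{k+1}\mid\sF_{T_k},\rho_{k+1}]\le c\,\xi_{k+1}\,\ell\big(5\xi_{k+1}/W(R)\big)^\gamma .
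$$
For $d=1$ both sides vanish. Since $5b_m\le\eta W(R)$, \eqref{e:sum} gives
\begin{equation}\label{e:cost}
\E_x\sum_{k<N_m}\Delta_{k+1}\1_{\{T_k<\tau\}}\le cA\,\eps(\eta)\,b_0,\qquad
\eps(\eta):=\sum_{l\ge0}\sum_{i\ge0}2^{-l}\ell(2^{l-i}\eta)^\gamma .
\end{equation}
By \eqref{e:ldini}, $\eps(1)<\infty$. By dominated convergence, $\eps(\eta)\to0$ as $\eta\to0$.

For $k<N_m$ we have $5\rho_k<s$. As $U$ is open, Definition \ref{d:type}(i) gives
\begin{equation}\label{e:sand}
\{y_d>a_k\}\cap B(0,5\rho_k)\ \subset\ U\cap B(0,5\rho_k)\ \subset\ \{y_d>-a_k\}.
\end{equation}
Define
$$
M_k^+=V(Y_k^d+a_k)\1_{\{T_k<\tau\}},\qquad M_k^-=V(Y_k^d-a_k)\1_{\{T_k\le\tau\}} .
$$
Let $G_k^\pm$ be the event that $X^d_t\pm a_k>0$ for all $t\in[T_k,T_{k+1})$. By \eqref{e:os},
$$
\E_x[V(Y^d_{k+1}\pm a_k)\1_{G_k^\pm}\mid\sF_{T_k}]=V(Y_k^d\pm a_k).
$$
Let $k<N_m$. By \eqref{e:walk} and \eqref{e:sand}, $T_{k+1}<\tau$ implies $G_k^+$. If $M_k^->0$, then $Y_k\in U$, so $T_k<\tau$, and $G_k^-$ implies $T_{k+1}\le\tau$. Replacing $a_k$ by $a_{k+1}$ changes $V(Y^d_{k+1}\pm a_k)$ by at most $\Delta_{k+1}$. Therefore, on $\{k<N_m\}$,
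$$
\pm\big(\E_x[M^\pm_{k+1}\mid\sF_{T_k}]-M_k^\pm\big)\le\E_x[\Delta_{k+1}\mid\sF_{T_k}]\,\1_{\{T_k<\tau\}} .
$$
Summing over $k$ and using \eqref{e:cost}, we obtain
\begin{equation}\label{e:mart}
\E_xM^+_{N_n}\le c(1+A\eps(\eta))b_0\quad(n\le m),\qquad \E_xM^-_{N_m}\ge V(\delta-a_0)-cA\eps(\eta)b_0 .
\end{equation}

\emph{Step 4: the upper bound.} Let $\theta\in(0,1/5]$ and suppose that $\ell(\eta)\le\theta/2$. Let $1\le n\le m$ and $N=N_n$. If $T_N<\tau$, then $Y_N\in U$, and so $Y_N^d\ge-|Y_N|\ell(\eta)>-\theta\rho_N$. Thus on $\{T_N<\tau\}$ either $|Y_N^d|\le\theta\rho_N$ or
$$
M_N^+\ge V(\theta\rho_N)\ge c^{-1}\theta b_n .
$$
The event $\{N=k+1,\,T_k<\tau\}$ is determined by $\sF_{T_k}$ and $\rho_{k+1}$. Since $|Y_k^d|\le\rho_{k+1}/2$, the bound on the density of $\Theta$ and \eqref{e:last} give
$$
\P_x(T_{N-1}<\tau,\ |Y_N^d|\le\theta\rho_N)\le c\theta\,\P_x(T_{N-1}<\tau)\le c\theta A2^{-n}.
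$$
The other alternative is estimated by \eqref{e:mart} and Markov's inequality. Taking the maximum over $n$, and recalling that $p_0=1$, we find $c_1=c_1(d)\ge1$ with
$$
A\le c_1\theta A+c_1\theta^{-1}(1+A\eps(\eta)).
$$
Take $\theta=1/(5c_1)$. Then take $\eta$ so small that $\ell(\eta)\le\theta/2$ and $\eps(\eta)\le\theta^2$. We get $A\le10c_1^2$, and \eqref{e:tauA} is the upper bound.

\emph{Step 5: the lower bound.} Now $a_0\le5\delta\ell(\eta)\le\delta/2$. Let $N=N_m$. After decreasing $\eta$, \eqref{e:mart} gives $\E_xM_N^-\ge c^{-1}b_0$. On the other hand, $M_N^-\le c\,\xi_N\1_{\{T_N\le\tau\}}$. By \eqref{e:over},
$$
c^{-1}b_0\le2^qb_m\,\P_x(T_N\le\tau)+c2^{-q}b_0 .
$$
Choosing $q=q(d)$ large, we obtain $\P_x(T_N\le\tau)\ge c^{-1}b_0/b_m$.

Put $t=W^{-1}(b_m)/2\ge2^{m-1}\delta\ge4\delta$. We have $|Y_N|\ge t$. So on $\{T_N\le\tau\}$ the exit position from $U\cap B(0,t)$ lies outside $B(0,t)$. By \eqref{e:far},
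$$
\E_x\tau\ge c^{-1}\Phi(t)\,\P_x(T_N\le\tau)\ge c^{-1}b_0b_m .
$$
This is the lower bound.
\end{proof}

\begin{thm}\label{t:exit}
Let $X$ be an isotropic L\'evy process with unbounded exponent, and let $\ell$ satisfy \eqref{e:ldini}. There is $C=C(d,\ell)$ such that for all $R>0$, all $D$ of type $(R,\ell)$, $Q\in\partial D$ and $r\le R$,
\begin{align*}
\E_x\tau_{D\cap B(Q,r)}&\le C\,W(r)W(\delta_D(x)),&& x\in D\cap B(Q,r),\\
\E_x\tau_{D\cap B(Q,r)}&\ge C^{-1}W(r)W(\delta_D(x)),&& x\in D\cap B(Q,r/2).
\end{align*}
\end{thm}
\begin{proof}
Let $\delta=\delta_D(x)$ and define $s$ by $W(s)=\eta W(r)$, so that $s\le r/4$. If $40W(\delta)>W(s)$, then $W(\delta)\asymp W(r)$. In this case both bounds follow from \eqref{e:pruitt}, since $B(x,\delta)\subset D\cap B(Q,r)$ for $x\in B(Q,r/2)$.

Otherwise $\delta\le s/40$. Let $P$ be a boundary point nearest to $x$ and let $U=D\cap B(P,s)$. By Proposition \ref{p:core}, $\E_x\tau_U\asymp W(\delta)W(r)$. If $x\in B(Q,r/2)$, then $U\subset B(Q,r)$, which gives the lower bound. By the strong Markov property, \eqref{e:pruitt} and \eqref{e:far},
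$$
\E_x\tau_{D\cap B(Q,r)}\le\E_x\tau_U+c\,\Phi(r)\,\P_x(|X_{\tau_U}-P|\ge s)\le(1+c\eta^{-2})\,\E_x\tau_U ,
$$
which gives the upper bound.
\end{proof}

The following is the estimate conjectured in \cite{BGR}.

\begin{corollary}\label{c:ball}
There is $C=C(d)$ such that for every isotropic L\'evy process with unbounded exponent, every $r>0$ and $|x|<r$,
$$
\frac{C^{-1}}{\sqrt{h(r)h(r-|x|)}}\le\E_x\tau_{B(0,r)}\le\frac C{\sqrt{h(r)h(r-|x|)}} .
$$
\end{corollary}
\begin{proof}
The upper bound is \cite[Lemma 2.3]{BGR}. For $|x|\le r/2$ the lower bound follows from \eqref{e:pruitt}. For $|x|>r/2$, apply Theorem \ref{t:exit} with $R=r$, $\ell(s)=(s\wedge1)/2$ and $Q=rx/|x|$.
\end{proof}

\section{Conditions on the L\'evy density and consequences}

From now on $X$ is unimodal. Then $\gamma=1$, the functions $K$ and $L$ are continuous, and $r^dj(r)\le cK(r)$. In this section we assume {\bf (J1)} and {\bf (J2)}, and constants depend only on $d$ and $M$.

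By {\bf (J1)}, either $j\equiv0$ or $j>0$ everywhere. For $r<R_0$ it gives $j(t)\le Mj(2t)$ when $t\le r$, and $j(t)\le Mj(t+r)$ when $t\ge r$. Hence, with $\beta=\log_2M$,
\begin{equation}\label{e:j}
j(s\vee|z-x|)\le c\,(r/s)^\beta j(r\vee|z-x_0|),\qquad 0<s\le r<R_0,\ |x-x_0|\le r,\ z\in\R^d .
\end{equation}
For $u\ge0$ put
$$
\sT_{x_0,r}(u):=\Phi(r)\int_{\R^d}u(z)\,j(r\vee|z-x_0|)\,dz .
$$
We will use the following consequence of the supremum estimate of Grzywny and Kwa\'snicki \cite[Theorem 1.5]{GK}, valid for every unimodal process. If $f\ge0$ is regular harmonic in $B(y,s)$, then
\begin{equation}\label{e:GK}
f(y)\le c(d)\,s^{-d}\int_{\R^d}f(z)\,dz .
\end{equation}

\begin{lemma}\label{l:tail}
Let $r<R_0$, $u\ge0$ and $\sT=\sT_{x_0,r}(u)$. Let $U$ be open and $x\in U$.
\begin{itemize}
\item[(a)] If $U\subset B(y,s)\subset B(x_0,r)$, then
$$
\E_x[u(X_{\tau_U});X_{\tau_U}\notin B(y,2s)]\le c(r/s)^\beta h(r)\,\E_x[\tau_U]\,\sT\le c(r/s)^\beta\sT .
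$$
\item[(b)] If $U\subset B(x_0,r)$ and $u$ is regular harmonic in $U$, then $u(x)\ge c^{-1}h(r)\,\E_x[\tau_U]\,\sT$.
\item[(c)] If $u$ is harmonic in $B(x_0,r)$ and $B(y,2s)\subset B(x_0,r)$, then
$$
u(y)\le cs^{-d}\int_{B(y,2s)}u(z)\,dz+c(r/s)^\beta\sT .
$$
\end{itemize}
\end{lemma}
\begin{proof}
(a) This follows from \eqref{e:levy}, \eqref{e:j} and \eqref{e:pruitt}.

(b) We may assume $j\not\equiv0$. As in Meyer's construction, write $X$ as the independent sum of a L\'evy process and a compound Poisson process with L\'evy density $j(r\vee|z|)$. The latter has rate $\lambda\le ch(r)$. Let $T$ be its first jump time. By the strong Markov property and \eqref{e:j},
\begin{align*}
u(x)\ge\E_x[u(X_T);T\le\tau_U]&=\E_x\int_0^{T\wedge\tau_U}\!\!\int u(z)j(r\vee|z-X_t|)\,dz\,dt\\
&\ge c^{-1}h(r)\,\E_x[T\wedge\tau_U]\,\sT .
\end{align*}
Also $\P_x(T\le\tau_U)=\lambda\E_x[T\wedge\tau_U]$. Hence
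$$
\E_x\tau_U\le\E_x[T\wedge\tau_U]+c\,\Phi(r)\P_x(T\le\tau_U)\le c\,\E_x[T\wedge\tau_U].
$$

(c) Let $f$ be the regular harmonic function in $B(y,s)$ that equals $u\1_{B(y,2s)}$ outside $B(y,s)$. Then $f\le u\1_{B(y,2s)}$ everywhere. Estimate $f(y)$ by \eqref{e:GK} and $u(y)-f(y)$ by (a).
\end{proof}

If $u\ge0$ is harmonic in $B(x_0,r)$, then (b) with $U=B(x,r/4)$ gives
\begin{equation}\label{e:Tu}
\sT_{x_0,r}(u)\le c\,u(x),\qquad x\in B(x_0,r/2).
\end{equation}
The next lemma reverses this inequality when long jumps dominate. It is the only place where {\bf (J2)} is used directly.

\begin{lemma}\label{l:jump}
There is $\eps_0=\eps_0(d,M)\in(0,1/4)$ with the following property. Let $u\ge0$ be harmonic in $B(x_0,r)$, $r<R_0$, and suppose that $K(t)<\eps_0h(t)$ for some $t\le r/8$. Then
$$
u(y)\le c\,(r/t)^\beta\,\sT_{x_0,r}(u),\qquad y\in B(x_0,r/2).
$$
\end{lemma}
\begin{proof}
Write $\sT=\sT_{x_0,r}(u)$. Let $t_1=\sup\{s<t:K(s)\ge\eps_0h(s)\}<t$, where $\sup\emptyset=0$. Let $s\in(t_1,t]$ and $z\in B(y,t)$. Stop the process on leaving $B(z,s/4)$. Lemmas \ref{l:short} and \ref{l:tail}(a) give
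$$
u(z)\le c_1\eps_0\sup_{B(z,s/2)}u+c(r/s)^\beta\sT,\qquad c_1=c_1(d).
$$
Fix $\eps_0$ with $c_1\eps_0\le2^{-\beta-1}$. Iterating with $s=t,t/2,\dots,2^{1-n}t$, we get
\begin{equation}\label{e:iter}
u(y)\le c(r/t)^\beta\sT+2^{-n(\beta+1)}\sup_{B(y,t)}u,\qquad\text{provided }2^{1-n}t>t_1 .
\end{equation}
Since $L(t)>0$, we have $j>0$. So $u$ is locally integrable by \eqref{e:Tu}, and it is bounded on $B(y,t)$ by Lemma \ref{l:tail}(c). If $t_1=0$, we let $n\to\infty$.

Suppose $t_1>0$, so that $K(t_1)=\eps_0h(t_1)$. We claim that
\begin{equation}\label{e:claim}
h(t_1)\le c\,t_1^dj(t_1).
\end{equation}
Let $\mu=\nu(\eps_0t_1\le|z|<t_1)$. By \eqref{e:j}, $\mu\le ct_1^dj(t_1)$, so we may assume $\mu\le\eps_0h(t_1)/2$. Then
$$
K(\eps_0t_1)\ge\eps_0^{-2}(K(t_1)-\mu)\ge2h(t_1)\ge L(t_1)+\mu=L(\eps_0t_1),
$$
whereas $K(t_1)<L(t_1)$. Thus $K(s)=L(s)$ for some $s\in[\eps_0t_1,t_1]$. By {\bf (J2)}, $h(t_1)\le h(s)\le Ms^dj(s)\le ct_1^dj(t_1)$, proving \eqref{e:claim}.

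By \eqref{e:claim} and \eqref{e:j}, $t_1^{-d}\le c(r/t_1)^\beta\Phi(r)j(r)$. Lemma \ref{l:tail}(c) with $s=t_1$ now yields $\sup_{B(y,t)}u\le c(r/t_1)^\beta\sT$. It remains to use \eqref{e:iter} with the least $n$ such that $2^{-n}t\le t_1$.
\end{proof}

\begin{thm}\label{t:harnack}
There is $C=C(d,M)$ such that, if $r<R_0$ and $u\ge0$ is harmonic in $B(x_0,r)$, then $u(y)\le Cu(x)$ for all $x,y\in B(x_0,r/2)$.
\end{thm}
\begin{proof}
Let $s=\theta r$, where $\theta=\theta(d,M)\in(0,1/8)$ is chosen below. If $K(t)<\eps_0h(t)$ for some $t\in[s,r/8]$, the result follows from Lemma \ref{l:jump} and \eqref{e:Tu}. Otherwise \eqref{e:W} gives
$$
h(\lambda s)\le\lambda^{-2\eps_0}h(s),\qquad 1\le\lambda\le1/(8\theta).
$$
Under $\P_0$, $X_t$ has a density $p_t(|z|)$ with $p_t$ non-increasing \cite{Wa}. By \eqref{e:pruitt} there is $c_1=c_1(d)$ such that $\P_0(\tau_{B(0,s)}\le t)\ge2/3$ for $t=c_1\Phi(s)$. By L\'evy's inequality, $\P_0(|X_t|\ge s)\ge1/3$. By \eqref{e:far} we can fix $\lambda=\lambda(d,M)$ so that $\P_0(|X_t|\ge\lambda s)\le1/6$ whenever $\theta\le1/(8\lambda)$. Then $p_t(s)\ge c_2(\lambda s)^{-d}$. Monotonicity also gives $p_{t'}(r/8)\le c_3r^{-d}$ for every $t'>0$. Here $c_2$ and $c_3$ depend only on $d$.

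Let $x\in B(x_0,r/2)$ and $B=B(x,r/4)$. By the strong Markov property at $\tau_B$,
$$
\P_x(X_t\in dz,\ t<\tau_B)\ge\big(c_2(\lambda s)^{-d}-c_3r^{-d}\big)\,dz\qquad\text{on }B(x,s).
$$
Fix $\theta$ so small that the bracket is at least $c_2(\lambda s)^{-d}/2$. Then
$$
u(x)\ge\E_x[u(X_t);t<\tau_B]\ge c^{-1}s^{-d}\int_{B(x,s)}u(z)\,dz .
$$
Lemma \ref{l:tail}(c) with radius $s/4$, together with \eqref{e:Tu}, gives $u(y)\le cu(x)$ for $|y-x|\le s/2$. A bounded number of such steps along a segment completes the proof.
\end{proof}

\section{Boundary Harnack principle with explicit decay rate}

We first prove sufficiency. In Lemma \ref{l:carleson} and Proposition \ref{p:suff} we assume {\bf (J1)}, {\bf (J2)} and \eqref{e:ldini}, and constants depend only on $d,M,\ell$. Let $D$ be of type $(R,\ell)$, and let $r\le R$ and $r<R_0$. We take $Q=0\in\partial D$ and $n_Q=e_d$, and put $z_0=\frac35re_d$. Let $u\ge0$ be harmonic in $D\cap B(0,r)$ and vanish continuously on $D^c\cap B(0,r)$.

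We recall the standard argument showing that $u$ is regular harmonic in $U=D\cap B$ for every ball $B$ with $\overline B\subset B(0,r)$. Let $U_n=\{y\in U:\delta_D(y)>1/n\}$. In the identity $u(x)=\E_xu(X_{\tau_{U_n}})$, the event $\{\tau_{U_n}<\tau_U\}$ contributes at most $\sup_{U\setminus U_n}u$, which tends to zero. If $\tau_{U_n}<\tau_U$ for all $n$, then $X_{\tau_U}\in\partial D\cap\overline B$ by quasi-left continuity, so $u(X_{\tau_U})=0$. Monotone convergence gives $u(x)=\E_xu(X_{\tau_U})$.

Part (b) of the next lemma is a Carleson estimate. Its proof uses the classical iteration of \cite{CFMS}; see \cite{Bo,CKSV} for versions with jumps.

\begin{lemma}\label{l:carleson}
(a) We have $B(z_0,r/10)\subset D\cap B(0,r)$ and $\sT_{0,r}(u)\le cu(z_0)$. There is $\kappa=\kappa(d,M)\ge\beta\vee1$ such that
$$
c^{-1}(\delta_D(x)/r)^\kappa u(z_0)\le u(x)\le c\,(r/\delta_D(x))^\kappa u(z_0),\qquad x\in D\cap B(0,3r/5).
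$$
(b) We have $u\le c\,u(z_0)$ on $B(0,11r/20)$.
\end{lemma}
\begin{proof}
(a) Join $x$ to $z_0$ by following $y(t)=x+te_d$ up to height $3r/5$ and then moving horizontally. This path lies in $B(0,0.85r)$. Balls of radius $r/10$ centered on the horizontal part lie in $\{y_d>|y|/2\}\cap B(0,r)\subset D$.

Suppose $0<\delta_D(y(t))<r/10$. The right derivative of $\delta_D(y(t))$ is the minimum of $n_P\cdot e_d$ over the boundary points $P$ nearest to $y(t)$. These points lie in $B(0,r)$, so the derivative is at least $1/2$ by Definition \ref{d:type}(ii). Hence
$$
\delta_D(y(t))\ge(\delta_D(x)+t/2)\wedge(r/10).
$$
Thus $c(1+\log(r/\delta_D(x)))$ applications of Theorem \ref{t:harnack} compare $u(x)$ with $u(z_0)$. The bound on $\sT_{0,r}(u)$ is Lemma \ref{l:tail}(b) with $U=B(z_0,r/20)$.

(b) By (a) we may assume $u(z_0)=1$. By (a) and continuous vanishing, $u$ is bounded on $B(0,3r/5)$.

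Let $x\in D\cap B(0,3r/5)$, let $P$ be a nearest boundary point, and suppose $10\delta_D(x)\le s\le r/10$. If $s\le\rho<2s$ and $e$ is a unit vector with $e\cdot n_P\le-3/4$, then $x+\rho e\notin D$ by Definition \ref{d:type}(i). By isotropy,
$$
\P_x\big(X_{\tau_{D\cap B(x,s)}}\in D\cap B(x,2s)\big)\le\P_x\big(X_{\tau_{B(x,s)}}\in D\cap B(x,2s)\big)\le q
$$
for some $q=q(d)\in(0,1)$. So Lemma \ref{l:tail}(a) and part (a) give
\begin{equation}\label{e:growth}
u(x)\le q\sup_{B(x,2s)}u+c(r/s)^\kappa .
\end{equation}

Suppose now that $x\in B(0,3r/5)$ and $u(x)\ge\Lambda$, where $\Lambda$ is a large constant. Take $s=r\,u(x)^{-1/(2\kappa)}$. By (a), $\delta_D(x)\le cr\,u(x)^{-1/\kappa}$, so \eqref{e:growth} applies. Its last term is $cu(x)^{1/2}\le\frac{1-q}2u(x)$. Hence there is $x'\in B(x,2s)$ with $u(x')\ge q'u(x)$, where $q'=q'(d)>1$.

If such a point $x$ lay in $B(0,11r/20)$, we could repeat this step indefinitely. Indeed, for large $\Lambda$ the total displacement is at most
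$$
2r\Lambda^{-1/(2\kappa)}\sum_{k\ge0}(q')^{-k/(2\kappa)}<r/20 .
$$
Then $u$ would be unbounded on $B(0,3r/5)$, a contradiction.
\end{proof}

\begin{prop}\label{p:suff}
For $x\in D\cap B(0,r/2)$ we have $u(x)\asymp u(z_0)\,W(\delta_D(x))/W(r)$.
\end{prop}
\begin{proof}
Put $\delta=\delta_D(x)$ and $s=r/100$. Let $\theta=\theta(d,M,\ell)\in(0,1/2)$ be the constant chosen below. By Lemma \ref{l:carleson}(a) we may assume $\delta\le\theta^2s$. Let $P$ be a boundary point nearest to $x$ and let $U=D\cap B(P,s)$. Note that $B(P,2s)\subset B(0,11r/20)$. By Lemmas \ref{l:carleson} and \ref{l:tail}(a), \eqref{e:far} and Theorem \ref{t:exit},
$$
u(x)\le cu(z_0)\big(\P_x(|X_{\tau_U}-P|\ge s)+h(r)\E_x\tau_U\big)\le cu(z_0)\,W(\delta)/W(r).
$$
For the lower bound we distinguish two cases.

\emph{Case 1: $K(t)<\eps_0h(t)$ for some $t\in[\theta^2s,s]$.} By Lemma \ref{l:jump} in $B(z_0,r/10)$ and \eqref{e:j},
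$$
u(z_0)\le c\theta^{-2\beta}\sT_{z_0,r/10}(u)\le c\theta^{-2\beta}\sT_{0,r}(u).
$$
Lemma \ref{l:tail}(b) and Theorem \ref{t:exit} then give $u(x)\ge c^{-1}\theta^{2\beta}u(z_0)W(\delta)/W(r)$.

\emph{Case 2: $K\ge\eps_0h$ on $[\theta^2s,s]$.} By \eqref{e:W},
$$
W(\theta s)\le\theta^{\eps_0}W(s),\qquad W(\theta^2s)\le\theta^{\eps_0}W(\theta s).
$$
Let $U'=D\cap B(P,\theta s)$ and $F=\{y\in U:\delta_D(y)\ge\theta^2s\}$. By \eqref{e:far} and Theorem \ref{t:exit}, $\P_x(X_{\tau_{U'}}\in U)\le cW(\delta)/W(\theta s)$. Theorem \ref{t:exit} also gives $\E_y\tau_U\le cW(s)W(\theta^2s)$ for $y\in U\setminus F$. Therefore
\begin{align*}
c^{-1}W(\delta)W(s)\le\E_x\tau_U&=\E_x\tau_{U'}+\E_x\big[\E_{X_{\tau_{U'}}}\tau_U;\ X_{\tau_{U'}}\in U\big]\\
&\le c\,\theta^{\eps_0}W(\delta)W(s)+c\,\Phi(s)\,\P_x(X_{\tau_{U'}}\in F),
\end{align*}
with $c$ independent of $\theta$. Fix $\theta$ so small that the first term on the right can be absorbed on the left. Then $\P_x(X_{\tau_{U'}}\in F)\ge c^{-1}W(\delta)/W(r)$. By Lemma \ref{l:carleson}(a), $u\ge c^{-1}u(z_0)$ on $F$. The lower bound follows, since $u$ is regular harmonic in $U'$.
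\end{proof}

We turn to necessity. In the next two lemmas we assume only that $X$ is unimodal and that BHP$(\bH,Q,r)$ holds with one constant $C$ for all $Q\in\partial\bH$ and $r<R_0$. Constants $c$ now depend on $d$ and $C$.

\begin{lemma}\label{l:nec1}
Condition {\bf (J1)} holds for some $M$.
\end{lemma}
\begin{proof}
Fix $s>0$ and let $\theta\in(0,1/80)$. Put
$$
r=(s\wedge R_0)/2,\qquad U=\{0<y_d<r\},\qquad F=B\big(-(s-3\theta r)e_d,\ \theta r\big)\subset\{z_d<-r\}.
$$
Let $u(y)=\P_y(X_{\tau_U}\in F)$ on $U$ and $u=\1_F$ off $U$. By \eqref{e:levy},
$$
u(y)=\E_y\int_0^{\tau_U}k(X_t)\,dt\quad(y\in U),\qquad k(y):=\int_Fj(|z-y|)\,dz .
$$
The function $k$ is bounded on $U$. So Theorem \ref{t:exit}, applied to $X^d$, shows that $u(y)\to0$ as $y_d\to0$. Let $S=\sup\{u(y):y_d=r/4\}\le1$. Applying \eqref{e:bhp} at every point of $\partial\bH$, we get
\begin{equation}\label{e:S}
u(y)\le cS\,V(y_d)/W(r),\qquad 0<y_d<r/2 .
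\end{equation}

Let $a=5\theta r$ and $U'=\{a<y_d<r\}$, and let $y_d=r/4$. Apply \eqref{e:os} to $V$ and to $V(\cdot-a)$. With Lemma \ref{l:sphere}(b), this gives
$$
\E_y[V(X^d_{\tau_{U'}});\,X^d_{\tau_{U'}}\le a]\le V(r/4)-V(r/4-a)\le c\theta W(r).
$$
On $U'$ we have $k\le|F|j(s+\theta r)$. The strong Markov property at $\tau_{U'}$, \eqref{e:pruitt} and \eqref{e:S} now yield
$$
S\le c|F|j(s+\theta r)\Phi(r)+c\theta S,
$$
with $c$ independent of $\theta$. Fix $\theta$ so that $c\theta\le1/2$.

On $B(\theta re_d,\theta r)\subset U$ we have $k\ge|F|j(s)$. Hence
$$
c^{-1}|F|j(s)\Phi(\theta r)\le u(\theta re_d)\le cS\le c|F|j(s+\theta r)\Phi(r).
$$
Thus $j(s)\le cj(s+\theta(s\wedge R_0)/2)$ for all $s>0$. Iterating $\lceil2/\theta\rceil$ times gives {\bf (J1)}.
\end{proof}

If {\bf (J2)} fails, then at suitable scales $X$ resembles a Brownian motion killed by very long jumps. This mechanism is behind the counterexample to the Harnack inequality in \cite{GK}; see also \cite{MM}.

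\begin{lemma}\label{l:nec2}
Condition {\bf (J2)} holds for some $M$.
\end{lemma}
\begin{proof}
Otherwise there are $r_n<R_0$ with $K(r_n)=L(r_n)$ and $r_n^dj(r_n)/h(r_n)\to0$. Then $j\not\equiv0$, so $j>0$ by Lemma \ref{l:nec1}. In particular, $r_n\to0$ if $R_0<\infty$. By {\bf (J1)},
\begin{equation}\label{e:gap}
\nu(ar_n\le|z|\le br_n)=o(h(r_n))\qquad\text{for all }0<a<b<\infty .
\end{equation}
Let $\lambda\ge16$ and $r=\lambda r_n$, so that $r<R_0$ for large $n$. Let $U=\bH\cap B(0,r)$ and $F=B(0,2r)\setminus B(0,r)$. Put $u_n(y)=\P_y(X_{\tau_U}\in F)$ on $U$ and $u_n=\1_F$ off $U$. Applying \eqref{e:far} and Theorem \ref{t:exit} in small balls centered on $\partial\bH$, we see that $u_n$ vanishes continuously on $\bH^c\cap B(0,r)$.

Let $x_n=re_d/4$. By \eqref{e:bhp}, $u_n\le cu_n(x_n)$ on $B(x_n,r/8)$. Stop the process on leaving $B(x_n,r/16)$. Lemma \ref{l:short} and \eqref{e:levy} give
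$$
u_n(x_n)\le c\,\frac{K(r/4)}{h(r/4)}\,u_n(x_n)+c\,\Phi(r)\,\nu(r/16\le|z|\le3r).
$$
By \eqref{e:gap}, $K(r/4)=(16\lambda^{-2}+o(1))K(r_n)$ and $L(r/4)=(1+o(1))K(r_n)$. Also the last term above tends to zero. Fixing $\lambda$ large, we conclude that $u_n(x_n)\to0$.

Now remove from $X-X_0$ the jumps of size at least $r_n$, and call the result $X^{(n)}$. Put $Z^n_t=r_n^{-1}X^{(n)}_{t/K(r_n)}$. These are isotropic L\'evy processes with jumps bounded by $1$ and $1\le\E|Z_1^n|^2\le2$. By \eqref{e:gap}, their L\'evy measures tend to zero outside each neighborhood of the origin. So a subsequence converges in law to a non-degenerate Brownian motion. Along it, the event
$$
\sup_{t\le1}\big|Z_t^n-\tfrac54\lambda te_d\big|<\lambda/8
$$
has probability bounded away from zero. Independently, with probability $e^{-1}$, no jump is removed before time $1/K(r_n)$. When both events occur, $X$ started at $x_n$ leaves $U$ into $F$. This contradicts $u_n(x_n)\to0$.
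\end{proof}

We can now state the main result.

\begin{thm}\label{t:main}
Let $X$ be an isotropic unimodal L\'evy process in $\R^d$, $d\ge1$, with unbounded exponent, and let $R_0\in(0,\infty]$. The following are equivalent.
\begin{itemize}
\item[(a)] Conditions {\bf (J1)} and {\bf (J2)} hold for some $M$.
\item[(b)] For every modulus $\ell$ with $\int_0^1\ell(s)s^{-1}ds<\infty$ there is $C$ such that BHP$(D,Q,r)$ holds with constant $C$ for all $R>0$, all $D$ of type $(R,\ell)$, all $Q\in\partial D$ and all $r\le R$ with $r<R_0$.
\item[(c)] There is $C$ such that BHP$(\bH,0,r)$ holds with constant $C$ for all $r<R_0$.
\end{itemize}
If (a) holds, the constant in (b) can be chosen to depend only on $d$, $M$ and $\ell$.
\end{thm}
\begin{proof}
Proposition \ref{p:suff} shows that (a) implies (b), with the stated dependence. The half-space is of type $(R,0)$ for every $R$, so (b) implies (c). By translation invariance and Lemmas \ref{l:nec1} and \ref{l:nec2}, (c) implies (a).
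\end{proof}

For the processes in example (1), with $R_0=\infty$ and $\ell(s)=(s\wedge1)/2$, Theorems \ref{t:exit} and \ref{t:main} contain both parts of \cite[Theorem 4.7]{KSV}.

\section{Sharpness of the Dini condition}

In this section $d\ge2$, $X$ is unimodal and satisfies {\bf (J1)}, and
\begin{equation}\label{e:Kj}
K(t)\le Mt^dj(t),\qquad t<R_0 .
\end{equation}
Then {\bf (J2)} holds as well, with $2M$ in place of $M$. Constants may now depend on $X$, $R$ and $\ell$.

\begin{thm}\label{t:sharp}
Let $R<R_0$, and let $\ell$ be a concave modulus with $\int_0^1\ell(s)s^{-1}ds=\infty$. There is a convex set $D$ of type $(R,\ell)$, with $0\in\partial D$, for which neither BHP$(D,0,R)$ nor the lower bound of Theorem \ref{t:exit} holds with any constant.
\end{thm}
\begin{proof}
Both $\ell(s)/s$ and $W(t)/t$ are non-increasing. So $\omega(t)/t$ is non-increasing, and $\omega$ is subadditive. Put
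$$
f(t)=\frac12\int_0^{|t|}\omega(s)\,ds,\qquad D=\{y:y_d>f(y_1)\}.
$$
Then $f$ is convex, $|f'|\le1/4$, $|f'(s)-f'(t)|\le\omega(|s-t|)$, and $f(t)\ge t\omega(t)/4$ for $t>0$. Hence $D$ is convex and of type $(R,\ell)$, with $n_Q$ the inner normal. For $x=\delta e_d$ we have $\delta_D(x)\asymp\delta$.

We first show that each of the two estimates would imply
\begin{equation}\label{e:star}
\E_x\tau_{D\cap B(0,t)}\ge c^{-1}W(\delta)W(t),\qquad x=\delta e_d,\quad 0<2\delta<t\le R/2 .
\end{equation}
This is clear for the exit time bound. Suppose BHP$(D,0,R)$ holds. Let $u$ be the regular harmonic function in $D\cap B(0,R)$ with exterior values $\1_{B(0,R)^c}$. It is positive in $D$, since $j>0$. It vanishes continuously on $D^c\cap B(0,R)$, by \eqref{e:far} and Theorem \ref{t:exit} applied to the tangent half-spaces, which contain $D$. By \eqref{e:bhp}, $u(x)\ge c^{-1}W(\delta)$ and $u(y)\le cW(|y|)$ for all $y\ne0$. With $U=D\cap B(0,t)$, \eqref{e:far} gives $\P_x(W(|X_{\tau_U}|)\ge v)\le cv^{-2}\E_x\tau_U$ for $v\ge W(t)$. Therefore
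$$
c^{-1}W(\delta)\le\E_x[W(|X_{\tau_U}|);\,|X_{\tau_U}|\ge t]\le c\,\E_x\tau_U/W(t),
$$
which is \eqref{e:star}.

It remains to disprove \eqref{e:star}. Let $w=V(\delta_D)$. For $y\in D$, let $\pi_y$ be the signed distance to the tangent hyperplane at a boundary point nearest to $y$, chosen measurably. By convexity,
$$
V(\pi_y(y))=w(y),\qquad V\circ\pi_y\ge w\ \text{ on }\R^d,\qquad \pi_y(0)\ge0 .
$$
Let $A_t=\{2t\le|z|<4t\}$. This set is rotation invariant, $\pi_y(0)\ge0$, and $w(z)\le V(z_d-f(z_1))$. Hence
\begin{equation}\label{e:ann}
\int_{A_t}(V\circ\pi_y-w)\,dz\ge\int_{A_t}\big(V(z_d)-V(z_d-f(z_1))\big)dz\ge c^{-1}t^d\omega(t)W(t).
\end{equation}
For the last inequality, restrict the integral to $2t<z_1<3t$, $|(z_2,\dots,z_{d-1})|<t$, $0<z_d<t$. Then use $\int_0^t(V(v)-V(v-a))\,dv\ge aV(t-a)$ with $a=f(t)\le t/4$.

Let $x=\delta e_d$ and $\tau=\tau_{D\cap B(0,R)}$. Let $S_0=0$, and let $S_1<S_2<\cdots$ be the times of jumps of size at least $\delta$. On $\{S_k<\tau\}$ put $\pi^k=\pi_{X_{S_k}}$. On this event \eqref{e:os} gives
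$$
w(X_{S_k})=\E_x[V(\pi^k(X_{S_{k+1}\wedge\tau}))\mid\sF_{S_k}].
$$
We sum over $k$ and apply the compensation formula:
\begin{align*}
w(x)&\ge\E_x\sum_{k\ge0}(V\circ\pi^k-w)(X_{S_{k+1}})\1_{\{S_{k+1}\le\tau\}}\\
&=\E_x\sum_{k\ge0}\int_{S_k\wedge\tau}^{S_{k+1}\wedge\tau}\!\!\int_{|z-X_s|\ge\delta}(V\circ\pi^k-w)(z)\,j(|z-X_s|)\,dz\,ds .
\end{align*}
Let $t_i=2^{-i}R$, $i\ge1$. The annuli $A_{t_i}$ are disjoint. If $X_s\in B(0,t_i)$ and $z\in A_{t_i}$, then $t_i\le|z-X_s|\le5t_i$. By \eqref{e:ann}, and then by \eqref{e:star}, {\bf (J1)} and \eqref{e:Kj},
$$
c\,W(\delta)\ge\sum_{t_i>2\delta}\E_x[\tau_{D\cap B(0,t_i)}]\,j(5t_i)\,t_i^d\,\omega(t_i)W(t_i)\ge c^{-1}W(\delta)\sum_{t_i>2\delta}\omega(t_i)\frac{K(t_i)}{h(t_i)} .
$$
Letting $\delta\to0$ shows that the full series converges. On $[t_i/2,t_i]$ we have $\omega K/h\le4\omega(t_i)K(t_i)/h(t_i)$. So, by \eqref{e:W},
$$
\int_0^{W(R/2)/W(R)}\ell(s)\frac{ds}s=\int_0^{R/2}\omega(t)\frac{K(t)}{h(t)}\frac{dt}t<\infty ,
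$$
contrary to the assumption on $\ell$.
\end{proof}

\end{document}
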